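# The D(-1)-Instanton Superpotential Beyond the Global Sen-Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the D(-1)-instanton superpotential of type IIB O3/O7 orientifolds to all instanton orders and for arbitrary positions of the D7-branes. This superpotential was known to vanish in the global Sen-limit, where all D7-branes form SO(8) stacks. We derive a Picard-Fuchs equation of Bessel type in the Sen parameter, and use it to write every instanton coefficient as an explicit integral on the Calabi-Yau threefold. For a large class of bases, which includes all toric weak Fano threefolds, the exact F-theory flux superpotential of any flux is obtained by applying a universal power series in one second order differential operator to the perturbative superpotential. We then ask whether the corrections can be absorbed by a Kähler transformation and a field redefinition. We prove that they cannot in any smooth Sen-limit over a toric Fano threefold. For RR flux near the SO(8) configuration, the obstruction starts at fourth order in the D7-brane displacement, and we compute it exactly in $g_s$. Finally, we give a model with an Sp(16) stack and a varying axio-dilaton in which all corrections are absorbed. The absence of the D(-1)-instanton superpotential therefore does not characterize the global Sen-limit.

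## 1 Introduction

Moduli stabilization in type IIB string theory relies on the flux superpotential [1], and many constructions need its value to be exponentially small [2]. At that level of precision one must also know the terms of order $e^{-\pi/g_s}$ that are generated by D(-1)-instantons. F-theory gives access to these terms. They are the exponentially small corrections to the periods of an elliptic Calabi-Yau fourfold in the Sen-limit [3, 5].

The perturbative part of the periods was identified by Denef [4] and by Clingher, Donagi and Wijnholt [5]. It consists of the bulk flux superpotential and the D7-brane superpotential. Kim [6] studied the corrections in the *global Sen-limit*, in which every O7-plane carries an SO(8) stack. For orientifolds of toric hypersurfaces he showed that the Picard-Fuchs equations split, so that the corrections vanish. He left other D7-brane configurations open.

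Away from this locus, fourfold periods have been computed in particular models with few moduli [7]. These include the one-modulus fourfolds of van de Heisteeg [8], whose weak coupling limits are orientifolds of rigid threefolds. Asymptotic Hodge theory forces exponential corrections at certain boundaries of moduli space [9], and $g_s$ corrections can obstruct infinite distance limits of orientifolds [10]. For D7-branes in flat space, the D(-1)-instanton corrections to the gauge couplings and to the axio-dilaton are known from localization [11]. We are not aware of a formula for the superpotential of a general compactification.

In this paper we derive such a formula. Write the Sen family as $y^2=x^3+b_2x^2+tb_4x+t^2b_6$, so that $t\sim e^{\pi i\tau}$, and let $W_0$ be the perturbative superpotential. We find

$$
\boxed{\;W^{\rm F}_{\rm flux}=\sum_{k\ge0}\frac{t^k\,\mathcal H^k}{(k!)^2}\,\bigl(1-2h_k\,t\partial_t\bigr)W_0\,,\qquad \mathcal H=b_4\frac{\partial^2}{\partial b_2^2}+2b_6\frac{\partial^2}{\partial b_2\,\partial b_4}\;}
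\tag{1.1}
$$

where $h_k=\sum_{j=1}^k1/j$. The $k$-th term is the $k$-instanton superpotential. Our results are the following.

1. On every O3/O7 orientifold, and for every D7-brane configuration, (1.1) holds for the perturbative bulk and brane fluxes, with $\mathcal H$ acting on the integrand of $W_0$. The global Sen-limit is the special case in which the instanton factors are constant on the threefold.
2. If the linear systems of the $b_k$ satisfy the condition (3.10) below, $\mathcal H$ is a differential operator on moduli space, and (1.1) holds for every period of the fourfold. This covers all toric weak Fano bases.
3. In every smooth Sen-limit over a toric Fano threefold, the one-instanton term cannot be removed by a Kähler transformation and a field redefinition.
4. For RR flux, the non-renormalization of [6] persists at second order in the displacement of the D7-branes from the O7-plane. We compute the obstruction at fourth order exactly in $g_s$.
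5. The converse of the theorem of [6] is false.

As in [5, 6], the D(-1)-instanton superpotential means the exponentially small part of the F-theory flux superpotential. We do not consider corrections that depend on Kähler moduli.

The paper is arranged as follows. In §2 we describe the Sen-limit and the fluxes, and say when a correction is removable. In §3 we derive and solve the Picard-Fuchs equation, proving results 1 and 2. In §4 we study the leading correction and prove results 3 and 4. In §5 we give two examples, the second of which proves result 5. We conclude in §6.

## 2 F-theory Compactification

### 2.1 The Sen-Limit

Let $X$ be a smooth projective Calabi-Yau threefold with a holomorphic involution $\sigma$ such that $\sigma^*\Omega_3=-\Omega_3$. The fixed locus consists of a smooth surface $S$, the O7-plane, and possibly isolated O3-points. Set $\mathcal B=X/\sigma$ and $L=-K_{\mathcal B}$. Away from the O3-points, $X$ is the double cover $\xi^2=b_2$ with $b_2\in H^0(L^2)$, and $\Omega_3=d^3z/\xi$.

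Choose $b_4\in H^0(L^4)$ and $b_6\in H^0(L^6)$. In the notation of [6], $(b_2,b_4,b_6)=(B_2,2B_4,B_6)$. After the rescaling $(x,y)\to(tx,ty)$, the Sen family $Y$ and its holomorphic fourform are

$$
y^2=F:=tx^3+b_2x^2+b_4x+b_6\,,\qquad \Omega_4=\frac1{2\pi i}\frac{dx}{y}\wedge d^3z\,.
\tag{2.1}
$$

The perturbative D7-branes lie on the zero locus of $b_8:=b_4^2-4b_2b_6$, which we assume is not identically zero.

Let $X^\circ$ be the complement of the fixed locus in $X$. On $X^\circ$ we have the holomorphic functions

$$
u=\frac{b_4}{b_2^2}\,,\qquad v=\frac{b_6}{b_2^3}\,,\qquad \delta=u^2-4v=\frac{b_8}{b_2^4}\,.
\tag{2.2}
$$

Rescaling $(x,y)\to(b_2x,\xi^3y)$ brings the pullback of (2.1) to $X^\circ$ into the form

$$
y^2=tx^3+x^2+ux+v\,,\qquad \Omega_4=\frac1{2\pi i}\frac{dx}{y}\wedge\Omega_3\,.
\tag{2.3}
$$

The j-invariant of the fiber is

$$
j=\frac{256\,(1-3tu)^3}{t^2\left[\delta+t(18uv-4u^3)-27t^2v^2\right]}\,.
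\tag{2.4}
$$

Since $e^{2\pi i\tau}=j^{-1}+\mathcal O(j^{-2})$, the axio-dilaton is $\tau=\tau_0+\mathcal O(t)$, with the perturbative profile

$$
\tau_0=\frac1{2\pi i}\log\frac{t^2\delta}{256}\,.
\tag{2.5}
$$

Let $A$ be the cycle of the fiber that lies over a circle $|x|=R$, where $R$ is large and $|t|R\ll1$. This is the vanishing cycle of the limit $t\to0$. Let $B$ be a dual cycle. The periods of $dx/(2\pi i\,y)$ in (2.3) then behave as

$$
\varpi_A=1+\mathcal O(t)\,,\qquad \varpi_B=\tau_0+\mathcal O(t\log t)\,.
\tag{2.6}
$$

### 2.2 Fluxes and Superpotential

The flux superpotential is the period $W=\int_\gamma\Omega_4$ over the cycle $\gamma$ dual to $G_4$. All our statements are linear in the flux, so we use rational coefficients and do not impose the tadpole condition.

We describe type IIB fluxes in the dual language of cycles, following [4]. On $X^*=X^\circ\setminus\{b_8=0\}$, the branches of the functions $m+n\tau_0$ with $m,n\in\mathbb Q$ form a local system. A *perturbative flux* is a compact three-cycle with coefficients in this local system,

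$$
c=\sum_jc_j\otimes(m_j+n_j\tau_0)\,.
$$

Its perturbative superpotential is

$$
W_0=\int_c(m+n\tau_0)\,\Omega_3:=\sum_j\int_{c_j}(m_j+n_j\tau_0)\,\Omega_3\,.
\tag{2.7}
$$

The chains $\sum m_jc_j$ and $-\sum n_jc_j$ are dual to $F_3$ and $H_3$, and the condition $\partial c=0$ is their Bianchi identity. Two special cases are useful.

*RR flux.* If all $n_j$ vanish, we allow $c$ to be any cycle in $X^\circ$. The involution acts trivially on $H_*(X,X^\circ)$, by the Thom isomorphism. Hence $H_3^-(X^\circ)\cong H_3^-(X)$, and every RR flux is of this form.

*Worldvolume flux.* Let $\Gamma$ be a three-chain in $X^\circ$ that ends on a smooth reduced part of the D7-brane. Remove a thin collar of $\partial\Gamma$, and attach the circle bundle around $\partial\Gamma$ with coefficient $\pm\tau_0$. The result is closed because $\tau_0$ jumps by one. Shrinking the circle gives the usual D7-brane superpotential $W_0=\int_\Gamma\Omega_3$.

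By (2.6), for small $t$ the local system above agrees with the homology of the fiber over any compact subset of $X^*$. So a perturbative flux lifts to the four-cycle $\gamma_c=\sum_jc_j\times(m_jA+n_jB)$. Its exact superpotential is

$$
W=\int_c(m\,\varpi_A+n\,\varpi_B)\,\Omega_3\,.
\tag{2.8}
$$

Not every exponentially small term in $W$ is physical. Already in the global Sen-limit such terms appear, and they are removed by rescaling $\Omega_4$ and redefining $\tau$ [6]. To obtain an invariant statement, consider the fluxes whose periods have no $\log t$, that is, those with $H_3=0$. Collect their periods into a vector

$$
\Pi=\Pi_0(b)+t\,\Pi_1(b)+\dots\,.
$$

We call the one-instanton term *removable* at $b$ if

$$
\Pi_1=\lambda\,\Pi_0+\partial_{\dot b}\Pi_0
\tag{2.9}
$$

for some number $\lambda$ and some first order deformation $\dot b$ of the perturbative moduli. This is the most general change that a Kähler transformation and a field redefinition of order $t$ can produce. A redefinition of $\tau$ has no effect here, because $\Pi_0$ does not depend on $t$.

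## 3 Picard-Fuchs Equations

We first derive one differential equation for the integrand of the periods, and solve it in general. We then apply the solution to the elliptic fiber and to the fourfold.

### 3.1 Reduction of Pole Order

For the moment, treat $b_2,b_4,b_6$ as numbers. Write $\partial_k=\partial/\partial b_k$, $\theta=t\partial_t$ and

$$
\mathcal H=b_4\,\partial_2^2+2b_6\,\partial_2\partial_4\,.
$$

We use the Gelfand-Kapranov-Zelevinsky relations of the cubic $F$ [12]. From $2F-x\partial_xF=-tx^3+b_4x+2b_6$ we get

$$
(\theta-b_4\partial_4-2b_6\partial_6)\,F^{-1/2}=\partial_x\bigl(xF^{-1/2}\bigr)\,.
\tag{3.1}
$$

Because $F$ is linear in its coefficients, we also have

$$
\partial_t\partial_4F^{-1/2}=\partial_2^2F^{-1/2}\,,\qquad \partial_t\partial_6F^{-1/2}=\partial_2\partial_4F^{-1/2}\,.
\tag{3.2}
$$

Applying $\theta$ to (3.1) and using (3.2) gives

$$
(\theta^2-t\mathcal H)\,F^{-1/2}=-\frac t2\,\partial_x\bigl(x^4F^{-3/2}\bigr)\,.
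\tag{3.3}
$$

The operator $\mathcal H$ does not involve $t$. So $\theta^2W=t\mathcal HW$ is a Bessel equation, with $\mathcal H$ in the place of a constant.

To solve it we use the regularity theorem [13]. If an algebraic family of projective manifolds is smooth away from $t=0$ near a point $(0,b)$, then each period is a finite sum of terms $t^\alpha(\log t)^j f(t,b)$ with $f$ holomorphic. We may therefore write

$$
W=\sum_\rho t^\rho\,p_\rho(\ell,b)\,,\qquad \ell=\log t\,,
$$

where the $p_\rho$ are polynomials in $\ell$. The equation $\theta^2W=t\mathcal HW$ becomes

$$
(\rho+\partial_\ell)^2p_\rho=\mathcal H\,p_{\rho-1}\,.
\tag{3.4}
$$

In each class of exponents modulo $\mathbb Z$, the lowest nonzero term obeys $(\rho+\partial_\ell)^2p_\rho=0$. This forces $\rho=0$ and $\partial_\ell^2p_0=0$. For $k\geq1$ the operator $k+\partial_\ell$ is invertible on polynomials, so

$$
p_k=\mathcal H^k\prod_{j=1}^k(j+\partial_\ell)^{-2}p_0=\frac{\mathcal H^k}{(k!)^2}(1-2h_k\partial_\ell)\,p_0\,.
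$$

Thus every period that obeys the Bessel equation is determined by its leading term $W_0=p_0$:

$$
W=\sum_{k\geq0}\frac{t^k\mathcal H^k}{(k!)^2}(1-2h_k\theta)\,W_0\,.
\tag{3.5}
$$

### 3.2 Periods of the Elliptic Fiber

By (3.3), the periods of the curve $y^2=F$ obey the Bessel equation. Near a point with $b_2b_8\neq0$, the curve degenerates only at $t=0$. By (2.6), the leading terms of its periods are $b_2^{-1/2}$ and $b_2^{-1/2}\tau_0$. Since $\theta\tau_0=1/(\pi i)$, equation (3.5) gives

$$
\varpi_A=\sum_kt^kP_k\,,\qquad \varpi_B=\sum_kt^k\Bigl(P_k\,\tau_0+\frac{R_k}{2\pi i}\Bigr)\,,
$$

where

$$
P_k=\frac{b_2^{1/2}}{(k!)^2}\,\mathcal H^kb_2^{-1/2}\,,\qquad R_k=\frac{b_2^{1/2}}{(k!)^2}\,[\mathcal H^k,\log\delta]\,b_2^{-1/2}-4h_kP_k\,.
\tag{3.6}
$$

The operator $\mathcal H$ has weight zero when $b_k$ has weight $k$. Hence $P_k$ is a polynomial in $u,v$, and $R_k$ is a polynomial in $u,v,1/\delta$. Expanding $\varpi_A=\oint\frac{dx}{2\pi ix}(1+tx+u/x+v/x^2)^{-1/2}$ gives the closed form

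$$
P_k=\sum_{r+2s=k}\frac{(1/2)_{2r+3s}}{r!\,s!\,k!}\,u^r(-v)^s\,,
\tag{3.7}
$$

where $(a)_n$ is the Pochhammer symbol.

The series converge uniformly for small $t$ on compact subsets of $\{\delta\neq0\}$. The series for $\varpi_A$ does so on all compact sets. We can therefore insert them into (2.8) and integrate term by term. *For every orientifold, every D7-brane configuration and every perturbative flux, the exact superpotential at small $t$ is*

$$
\boxed{\;W=\sum_{k\geq0}t^k\int_c\Bigl[(m+n\tau_0)\,P_k(u,v)+\frac n{2\pi i}\,R_k(u,v)\Bigr]\Omega_3\;}
\tag{3.8}
$$

This proves result 1.

To evaluate the first correction, note that $\mathcal H=\partial_2\circ(b_4\partial_2+2b_6\partial_4)$ and that the second factor annihilates $b_8$. One finds $P_1=3u/4$ and $R_1=5u+2uv/\delta$, so

$$
W_{\rm ED(-1)}=t\int_c\Bigl[\frac34\,u\,(m+n\tau_0)+\frac n{2\pi i}\Bigl(5u+\frac{2uv}{\delta}\Bigr)\Bigr]\Omega_3+\mathcal O(t^2\log t)\,.
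\tag{3.9}
$$

There are two independent checks. First, expanding (2.4) gives $2\pi i(\tau-\tau_0)=t(5u+2uv/\delta)+\mathcal O(t^2)$, in agreement with $R_1$. Second, at $u=0$ equation (3.6) gives $P_2=-\frac{15}{16}v$ and $R_2=-\frac{39}{8}v$. These are the coefficients in the torus periods of [6], whose parameter is our $-t^2v$.

In the global Sen-limit, $u$ and $v$ are constant on $X$. The series can then be pulled out of the integral, leaving $W=\varpi_A\int_c(m+n\tau)\Omega_3$ with $\tau=\varpi_B/\varpi_A$. This is the result of [6].

### 3.3 Periods of the Fourfold

We now show that the perturbative superpotential by itself determines all the instanton terms, for every flux on $Y$. Let $b_k$ range over linear subspaces $V_k\subset H^0(L^k)$ such that

$$
V_4\subset V_2\cdot V_2\,,\qquad V_6\subset V_2\cdot V_4\,,
\tag{3.10}
$$

where the dot denotes the span of products. We assume that the generic $Y$ has canonical singularities, so that $\Omega_4$ is holomorphic on a resolution. The fibration may carry non-abelian gauge groups.

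The complete linear systems satisfy (3.10) on every smooth toric threefold with $-K_{\mathcal B}$ nef. The reason is that twice a three-dimensional lattice polytope is normal [15, Thm. 2.2.12]. On any base, (3.10) also holds for $V_k=\mathbb C\,b_2^{k/2}$, which is the global Sen-limit.

Choose bases $\{e_I\}$ of $V_2$ and $\{f_K\}$ of $V_4$. Let $\partial_I$ and $\partial'_K$ be the derivatives along $b_2\to b_2+\epsilon e_I$ and $b_4\to b_4+\epsilon f_K$. By (3.10) we can write

$$
b_4=\beta^{IJ}e_Ie_J\,,\qquad b_6=\gamma^{IK}e_If_K\,,
$$

with coefficients that depend linearly on $b_4$ and $b_6$. Define an operator on moduli space by

$$
\mathcal H=\beta^{IJ}\partial_I\partial_J+2\gamma^{IK}\partial_I\partial'_K\,.
\tag{3.11}
$$

By the chain rule, (3.11) acts on any function of $b_2(z),b_4(z),b_6(z)$ exactly as the operator of §3.1 does.

Let $U\subset Y$ be the open set where $x$ is finite, $y\neq0$, and the base is smooth. There $(z,x)$ are local coordinates, and we can differentiate $\Omega_4$ with these coordinates held fixed. Equation (3.3) becomes

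$$
(\theta^2-t\mathcal H)\,\Omega_4=-\frac t{4\pi i}\,d\Bigl(\frac{x^4}{y^3}\,d^3z\Bigr)\,.
\tag{3.12}
$$

The threeform on the right is globally defined on $U$, because $x^4/y^3$ takes values in $L^{-1}=K_{\mathcal B}$.

It remains to pass from $U$ to the compact fourfold. Over a Zariski open set of parameters, choose a smooth projective family of resolutions $\widetilde Y\supset U$ for which the pairs $(\widetilde Y,U)$ are topologically locally trivial. The kernel

$$
K=\ker\bigl(H^4(\widetilde Y)\to H^4(U)\bigr)
$$

is a sub-variation of Hodge structure. It is spanned by Gysin images from desingularized divisors [14], so it has no $(4,0)$ part.

Let $K^\perp$ be the orthogonal complement of $K$ with respect to a polarization. It is flat, it contains $[\Omega_4]$, and $K\cap K^\perp=0$. The class $(\theta^2-t\mathcal H)[\Omega_4]$ lies in $K^\perp$ by flatness, and it lies in $K$ by (3.12). Hence it vanishes. *Every period of the fourfold obeys*

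$$
\boxed{\;\theta^2W=t\,\mathcal H\,W\;}
\tag{3.13}
$$

Near a generic point of $t=0$, the complement of our Zariski open set is just $\{t=0\}$. So §3.1 applies, and every period is given by (3.5), which is (1.1). The leading term $W_0$ is the nilpotent orbit, which is the perturbative superpotential [5]. For the cycles $\gamma_c$ it is (2.7). This proves result 2.

The formula also extends to special D7-brane configurations at which $W_0$ stays holomorphic. Suppose that $W_0$ is holomorphic and bounded on a polydisc of radius $r$ in the variables $b$. Apply the Cauchy estimate $k$ times, shrinking the radius by $r/2k$ each time. On the polydisc of radius $r/2$ this gives

$$
|\mathcal H^kW_0|\leq(Ck^2/r^2)^k\sup|W_0|
$$

for a constant $C$, and the same bound holds for $\theta W_0$. Since $k^{2k}\le e^{2k}(k!)^2$, the series (1.1) converges for $|t|<r^2/(Ce^2)$. It therefore gives the analytic continuation of $W$ to the whole smaller polydisc.

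## 4 The One-Instanton Term

We now decide whether the corrections are physical in the sense of §2.2.

### 4.1 RR Flux

A closed odd threeform $\omega$ on $X^\circ$ defines a class $[\omega]\in H^3_-(X)$. By (3.8), the exact periods for RR flux form the vector

$$
\Pi=\sum_kt^k\,[P_k(u,v)\,\Omega_3]\,,\qquad \Pi_1=\frac34\Bigl[\frac{b_4}{b_2^2}\,\Omega_3\Bigr]\,.
\tag{4.1}
$$

The class $[\Omega_3]$ and its first derivatives span $F^2H^3_-(X)=H^{3,0}\oplus H^{2,1}_-$. So in this sector the one-instanton term is removable exactly when $\Pi_1\in F^2$.

If $b_4=\beta^{IJ}e_Ie_J$, then $\Pi_1=\beta^{IJ}\partial_I\partial_J[\Omega_3]$. In terms of the Yukawa couplings $\kappa_{IJM}=\int_X\partial_M\Omega_3\wedge\partial_I\partial_J\Omega_3$ we have

$$
\int_X\partial_M\Omega_3\wedge\Pi_1=\beta^{IJ}\kappa_{IJM}\,.
\tag{4.2}
$$

The subspace $F^2$ is isotropic. Hence the one-instanton term is not removable whenever (4.2) is nonzero. This is the case for generic $b_4\in V_2\cdot V_2$ as soon as one Yukawa coupling along $V_2$ is nonzero.

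### 4.2 Near the Global Sen-Limit

Next we move the D7-branes slightly off the O7-plane, keeping $g_s$ finite. Take

$$
b_4=p\,,\qquad b_6=-\tfrac14\bigl(b_2^3-s_1b_2^2+s_2b_2-s_3\bigr)\,,
\tag{4.3}
$$

with $s_j\in H^0(L^{2j})$ and $p\in H^0(L^4)$. Then

$$
b_8=b_2^4-s_1b_2^3+s_2b_2^2-s_3b_2+p^2\,.
$$

In perturbation theory the $s_j$ are the Casimirs of the SO(8) adjoint field $\Phi$, and $p={\rm Pf}\,\Phi$. We keep them as coordinates at finite $t$, counting $s_j$ as $\mathcal O(\Phi^{2j})$ and $p$ as $\mathcal O(\Phi^4)$. At $\Phi=0$ the axio-dilaton is fixed by

$$
j(\tau)=\frac{256}{\zeta(4-27\zeta)}\,,\qquad \zeta=\frac{t^2}{4}\,.
$$

The terms of (3.7) with $r=0$ and with $r=1$ can be summed separately:

$$
f(\zeta)=\sum_s\frac{(1/2)_{3s}}{s!\,(2s)!}\zeta^s={}_2F_1\bigl(\tfrac16,\tfrac56;1;\tfrac{27}4\zeta\bigr)\,,
$$

$$
g(\zeta)=\sum_s\frac{(5/2)_{3s}}{s!\,(2s+1)!}\zeta^s={}_2F_1\bigl(\tfrac56,\tfrac76;1;\tfrac{27}4\zeta\bigr)\,.
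$$

We have $u=p/b_2^2$ and $-t^2v=\zeta(1-s_1/b_2+s_2/b_2^2-s_3/b_2^3)$. Therefore

$$
\varpi_A=f-\zeta f'\,\frac{s_1}{b_2}+\frac{\tfrac34\,t\,g\,p+\zeta f's_2+\tfrac12\zeta^2f''s_1^2}{b_2^2}+\mathcal O(\Phi^6)\,.
$$

Set $\eta=\zeta f'/f$. Shifting $b_2$ by $2\eta s_1$ multiplies $\Omega_3$ by $1-\eta s_1/b_2+\frac32\eta^2s_1^2/b_2^2+\dots$. Comparing the two expansions, we obtain

$$
\frac{\Pi}{f}=[\Omega_3]\Big|_{b_2+2\eta s_1}+\Bigl[\frac{I_4}{b_2^2}\,\Omega_3\Bigr]+\mathcal O(\Phi^6)\,,
\tag{4.4}
$$

$$
I_4=\frac{3tg}{4f}\,p+\eta\,s_2+\Bigl(\frac{\zeta^2f''}{2f}-\frac32\eta^2\Bigr)s_1^2\,.
\tag{4.5}
$$

These equations hold for $|\zeta|<4/27$ and continue analytically in $\zeta$, so they are exact in $g_s$.

At order $\Phi^2$, a Kähler transformation and a shift of $b_2$ remove the instanton terms of all orders. At order $\Phi^4$ the obstruction is the second term of (4.4) modulo $F^2$. By §4.1 it is generically nonzero when a Yukawa coupling along $H^0(L^2)$ is nonzero. This proves result 4.

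At weak coupling, $I_4=12\,e^{\pi i\tau}\,{\rm Pf}\,\Phi+\mathcal O(e^{2\pi i\tau})$. The same invariant appears at one-instanton order in the eight-dimensional gauge theory [11].

### 4.3 Smooth Sen-Limits

The RR periods do not always detect the one-instanton term. For instance, $\Pi_1$ in (4.1) vanishes when $b_4=0$. We now include worldvolume flux and show that the full one-instanton term survives at every smooth configuration.

Let $\mathcal B$ be a smooth toric Fano threefold and $V_k=H^0(L^k)$. Compactify the $x$-line to a $\mathbb P^1$-bundle $\pi:\mathcal P\to\mathcal B$ with fiber coordinates $[x:w]$, and let $D_x$ and $D_w$ be the coordinate divisors. Define

$$
Q=b_2x^2+b_4xw+b_6w^2\in H^0(N)\,,\qquad N=\mathcal O(2D_x)\otimes L^2\,,\qquad \Sigma=\{Q=0\}\,.
$$

The bundle $N$ is ample, and

$$
D_x\sim D_w+2L\,,\qquad K_{\mathcal P}\otimes N=L^3\,,\qquad \pi_*\mathcal O(D_x)=\mathcal O\oplus L^2\,.
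\tag{4.6}
$$

The double cover $Z\to\mathcal P$ branched along $\Sigma$ is the conic bundle of [5]. The preimage of $D_w$ in $Z$ is $X$. We call the Sen-limit *smooth* if both $X$ and $Z$ are smooth. This is the generic situation, in which the D7-branes form a single Whitney brane [16].

Our goal is the following statement. *In every smooth Sen-limit over a toric Fano threefold, the one-instanton term is not removable.*

The proof uses the Koszul method of Green [17] and two vanishing theorems. Let $\mathcal L$ be an ample line bundle on a projective manifold $M$.

- The Kodaira-Nakano theorem says that $H^q(\Omega_M^p\otimes\mathcal L^{-1})=0$ for $p+q<\dim M$.
- The Bott-Steenbrink-Danilov theorem says that $H^q(\Omega_M^p\otimes\mathcal L)=0$ for $q>0$ if $M$ is toric [15, Thm. 9.3.1].

**Step 1: the obstruction class.** The open variety $Z^\circ=Z\setminus X$ is (2.1) at $t=0$. There $\Omega_4$ becomes a nowhere vanishing section $\Omega_Z$ of $K_Z(X)$. A compact four-cycle in $Z^\circ$ persists for nearby $(t,b)$, and its period is holomorphic at $t=0$. For these fluxes, (3.13) gives

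$$
\Pi_0=[\Omega_Z]\,,\qquad \Pi_1=\mathcal H[\Omega_Z]\in H^4(Z^\circ,\mathbb C)\,.
$$

The Hodge filtration on this group has

$$
F^p/F^{p+1}=H^{4-p}\bigl(\Omega^p_Z(\log X)\bigr)\cong H^{4-p}\bigl(\Lambda^{4-p}T_Z(-\log X)\bigr)\,,
$$

where the isomorphism is contraction with $\Omega_Z$. A derivative along the moduli lowers the filtration by one step, and acts on the graded pieces as the cup product with the Kodaira-Spencer class [18]. Since $[\Omega_Z]\in F^4$, a removable $\Pi_1$ would lie in $F^3$. We will show that its image in $F^2/F^3$ is nonzero.

Let $T=T_{\mathcal P}(-\log(\Sigma+D_w))$. The part of $\Lambda^kT_Z(-\log X)$ that is invariant under the covering involution is $\Lambda^kT$. Let $\mathcal D$ be the rank five bundle of first order differential operators on $N$. Let $\mathcal D_{\log}\subset\mathcal D$ consist of the operators whose symbol is tangent to $D_w$. Because $\Sigma$ is smooth and transverse to $D_w$, the map $\nu\mapsto\nu(Q)$ gives an exact sequence

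$$
0\to T\to\mathcal D_{\log}\to N\to0\,.
\tag{4.7}
$$

Its connecting map $\kappa:H^0(N)\to H^1(T)$ is the Kodaira-Spencer map. From (4.7) we obtain two further sequences,

$$
0\to T\otimes N\to\mathcal D_{\log}\otimes N\to N^2\to0\,,\qquad 0\to\Lambda^2T\to\Lambda^2\mathcal D_{\log}\to T\otimes N\to0\,.
\tag{4.8}
$$

Let $\kappa_2:H^0(N^2)\to H^1(T\otimes N)\to H^2(\Lambda^2T)$ be the composite of their connecting maps.

Up to an overall sign, $\kappa_2(g_1g_2)=\kappa(g_1)\wedge\kappa(g_2)$. To see this, choose local lifts $\nu_a$ of $g_1$ and $\nu'_a$ of $g_2$. The first connecting map gives the Čech cocycle $g_2(\nu_b-\nu_a)$. This lifts to $\nu'_a\wedge(\nu_b-\nu_a)$, whose coboundary is $(\nu'_b-\nu'_a)\wedge(\nu_c-\nu_b)$.

The derivatives $\partial_I$ and $\partial'_K$ deform $Q$ by $e_Ix^2$ and $f_Kxw$. By (3.11), the image of $\Pi_1$ in $F^2/F^3$ is therefore a nonzero multiple of

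$$
\kappa_2\bigl(b_4x^4+2b_6x^3w\bigr)=\kappa_2\bigl(x^3\partial_wQ\bigr)\,.
\tag{4.9}
$$

Suppose that (4.9) vanishes. We will derive a contradiction.

**Step 2: a relation among the derivatives of $Q$.** The bundle $\mathcal D_{\log}$ has a filtration with quotients $\mathcal O$, $\mathcal O(D_x)$ and $\pi^*T_{\mathcal B}$. So $\Lambda^2\mathcal D_{\log}$ has a filtration with quotients

$$
\mathcal O(D_x)\,,\qquad \pi^*T_{\mathcal B}\,,\qquad \pi^*T_{\mathcal B}\otimes\mathcal O(D_x)\,,\qquad \pi^*\Lambda^2T_{\mathcal B}\,.
$$

Use (4.6) and $\Lambda^kT_{\mathcal B}=\Omega^{3-k}_{\mathcal B}\otimes L$. The first cohomology of each quotient is then a sum of groups $H^1(\Omega^p_{\mathcal B}\otimes L^k)$ with $k\geq1$, and these vanish. Hence $H^1(\Lambda^2\mathcal D_{\log})=0$, and the second connecting map in $\kappa_2$ is injective.

The first connecting map must then annihilate $x^3\partial_wQ$. So there is a section $\nu\in H^0(\mathcal D_{\log}\otimes N)$ with $\nu(Q)=x^3\partial_wQ$.

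The operator $x^3\partial_w$ is itself a global section of $\mathcal D\otimes N$. It is not a section of $\mathcal D_{\log}\otimes N$, because $x\neq0$ on $D_w$. We have therefore found a section

$$
\nu_0=x^3\partial_w-\nu\in H^0(\mathcal D\otimes N)\,,\qquad \nu_0(Q)=0\,,
\tag{4.10}
$$

that is not tangent to $D_w$.

**Step 3: every such relation is tangent to $D_w$.** Since $\Sigma$ is smooth, the map $\mathcal D\to N$ is surjective. Its Koszul complex

$$
0\to\Lambda^5\mathcal D\otimes N^{-3}\to\Lambda^4\mathcal D\otimes N^{-2}\to\Lambda^3\mathcal D\otimes N^{-1}\to\Lambda^2\mathcal D\to\mathcal D\otimes N\to N^2\to0
$$

is exact. By (4.6), $\det\mathcal D=N\otimes L^{-3}$. So $\nu_0$ comes from a global section of $\Lambda^2\mathcal D$ provided that

$$
H^3(N^{-2}\otimes L^{-3})=H^2(\mathcal D^*\otimes N^{-1}\otimes L^{-3})=H^1(\Lambda^2\mathcal D^*\otimes L^{-3})=0\,.
\tag{4.11}
$$

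The bundle $\Lambda^j\mathcal D^*$ is an extension built from $\Omega^j_{\mathcal P}$ and $\Omega^{j-1}_{\mathcal P}$. The first two groups in (4.11) therefore vanish by the Kodaira-Nakano theorem on the fourfold $\mathcal P$.

For the third group, note that $\Omega^p_{\mathcal P}$ is built from $\pi^*\Omega_{\mathcal B}^p$ and $\pi^*\Omega_{\mathcal B}^{p-1}\otimes K_{\mathcal P/\mathcal B}$. These contribute $H^1(\Omega^p_{\mathcal B}\otimes L^{-3})$ and $H^0(\Omega^{p-1}_{\mathcal B}\otimes L^{-3})$. Both vanish by Serre duality and the Bott-Steenbrink-Danilov theorem. This proves (4.11).

The quotient $\Lambda^2\mathcal D/\Lambda^2\mathcal D_{\log}$ is supported on $D_w\cong\mathcal B$, whose normal bundle is $L^{-2}$. It is an extension built from $L^{-2}$ and $T_{\mathcal B}\otimes L^{-2}=\Omega^2_{\mathcal B}\otimes L^{-1}$. Neither bundle has sections, by the Kodaira-Nakano theorem.

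Thus every global section of $\Lambda^2\mathcal D$ lies in $\Lambda^2\mathcal D_{\log}$, and its image lies in $\mathcal D_{\log}\otimes N$. In particular $\nu_0$ is tangent to $D_w$, which contradicts Step 2. This completes the proof of result 3.

## 5 Examples

Both examples have $\mathcal B=\mathbb P^3$, so that $X$ is the octic in $\mathbb P_{[1,1,1,1,4]}$ that was also considered in [6]. Let $J$ be the Jacobian ideal of $b_2$. By the Griffiths-Steenbrink description of the cohomology [19], $H^{1,2}(X)$ is the degree 16 part of $\mathbb C[z_0,\dots,z_3]/J$, which has dimension 149. The image of (4.1) in this space is a nonzero multiple of the class of $b_4$. So for RR flux the one-instanton term is removable if and only if $b_4\in J$.

### 5.1 A Model with D(-1)-Instanton Corrections

Let $\mu=(z_0z_1z_2z_3)^2$, and take

$$
b_2=z_0^8+z_1^8+z_2^8+z_3^8-\psi\mu\,,\qquad b_4=\mu^2\,,\qquad b_6=0\,.
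$$

The threefold is the one in [6], but the D7-branes now wrap the four divisors $z_i=0$. Condition (3.10) holds with $V_2={\rm span}(\sum z_i^8,\mu)$, $V_4=\mathbb C\mu^2$ and $V_6=0$. The operator (3.11) is $\mathcal H=\partial_\psi^2$.

For RR flux, the series (1.1) sums to

$$
W=\sum_k\frac{t^k}{(k!)^2}\,\partial_\psi^{2k}W_0(\psi)=\frac1{2\pi}\int_0^{2\pi}W_0\bigl(\psi+2\sqrt t\cos\vartheta\bigr)\,d\vartheta\,.
\tag{5.1}
$$

The instantons average the perturbative superpotential over a segment in complex structure moduli space. Integral transforms of this kind are familiar from the twist construction of Doran and Malmendier [20].

At $\psi=0$ the ideal $J$ is generated by the $z_i^7$, so $\mu^2\notin J$. The correction is therefore not removable at $\psi=0$, nor for generic $\psi$.

### 5.2 A Model without D(-1)-Instanton Corrections

Let $C(z_1,z_2,z_3)$ define a smooth plane octic. For nonzero constants $\alpha$ and $\beta$, take

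$$
b_2=\beta z_0^8+C\,,\qquad b_4=\alpha z_0^{16}\,,\qquad b_6=0\,.
\tag{5.2}
$$

The threefold is smooth. The discriminant of the fourfold is proportional to

$$
z_0^{32}\,\bigl(b_2-2\sqrt{t\alpha}\,z_0^8\bigr)\bigl(b_2+2\sqrt{t\alpha}\,z_0^8\bigr)\,.
$$

Over $z_0=0$ there is a non-split $I_{32}$ fiber, which gives the gauge algebra $\mathfrak{sp}(16)$. For generic $t$ the singularities are of compound Du Val type, locally $y^2=\varsigma x^2+\alpha z_0^{16}x$ with $\varsigma=b_2+tx$, and so they are canonical.

This model is far from the global Sen-limit. There is no SO(8) stack, and the O7-plane splits into two components. The axio-dilaton varies over the base, because $u$ is not constant.

Condition (3.10) holds with $V_2=\mathbb Cz_0^8\oplus\mathbb C[z_1,z_2,z_3]_8$, $V_4=\mathbb Cz_0^{16}$ and $V_6=0$. The operator is $\mathcal H=\alpha\,\partial_\beta^2$. In the chart $z_0=1$,

$$
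\Omega_4=\frac1{2\pi i}\,\frac{dx\wedge d^3z}{x\sqrt{tx+\beta+C(z)+\alpha/x}}\,.
$$

Rescaling $x\to\alpha x/\beta$ and $z_i\to\beta^{1/8}z_i$ shows that every period has the form

$$
W=\beta^{-1/8}\,\phi(s;C)\,,\qquad s=\frac{t\alpha}{\beta^2}\,.
$$

With $\theta_s=s\partial_s$, equation (3.13) becomes

$$
\Bigl[\theta_s^2-4s\bigl(\theta_s+\tfrac1{16}\bigr)\bigl(\theta_s+\tfrac9{16}\bigr)\Bigr]\phi=0\,.
\tag{5.3}
$$

This equation does not involve $C$. Its solutions are spanned by

$$
\phi_0={}_2F_1\bigl(\tfrac1{16},\tfrac9{16};1;4s\bigr)\,,\qquad \phi_1=\phi_0\log s+\mathcal O(s)\,.
$$

Define the flat coordinate $\hat\tau=\frac1{\pi i}(\phi_1/\phi_0-\log16)$. Then for every flux there are functions $M_1$ and $M_2$ of $C$ alone such that

$$
\boxed{\;W=\phi_0(s)\;\beta^{-1/8}\bigl(M_1(C)+\hat\tau\,M_2(C)\bigr)\;}
\tag{5.4}
$$

The perturbative superpotential is the same expression with $\phi_0$ replaced by $1$ and $\hat\tau$ replaced by $\frac1{\pi i}\log(s/16)$. So one Kähler transformation and one redefinition of the axio-dilaton remove the instanton terms of all orders, for all fluxes at once. This is precisely the sense in which they vanish in the global Sen-limit, and it proves result 5.

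The example agrees with §4. We have $z_0^{16}\in J$, and the conic bundle $Z$ is singular. It also shows that the non-perturbative splitting of the O7-plane does not by itself produce a superpotential.

## 6 Conclusions

We have computed the D(-1)-instanton superpotential for general D7-brane configurations. Its coefficients are the threefold integrals (3.8). Under condition (3.10), they all follow from the perturbative superpotential through the Bessel equation (3.13). The corrections are physical in every smooth Sen-limit over a toric Fano base. They can nevertheless vanish at singular configurations other than SO(8) stacks.

Some questions remain open. When (3.10) fails, our formula covers the perturbative fluxes of §2.2, and we have not shown that these account for all periods of the fourfold. We have also not classified the singular configurations for which all corrections are removable. Finally, it would be interesting to derive (3.9) from the worldsheet. For RR flux, (4.2) predicts that the one-instanton amplitude is governed by the classical Yukawa coupling contracted with the D7-brane data $b_4$.
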